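# Trichotomy, sharp threshold and fragmentation for a free boundary problem with resistance, in all dimensions and without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=\Delta u+f(u)$ in a domain of $\mathbb R^N$ whose boundary moves with normal velocity $|\nabla u|-\alpha$. A spreading–transition–vanishing trichotomy was known for $N=1$, and for radial solutions of the logistic equation. We prove the trichotomy and a sharp threshold in every dimension, without symmetry and through changes of topology. Transition solutions resolve into finitely many radial, compactly supported steady states. Unlike in dimension one, a connected initial domain can produce arbitrarily many of them.

## 1. Introduction

Let $N\ge1$, $\alpha>0$ and $H(p)=|p|^2-\alpha|p|$. We consider
$$u_t=\Delta u+f(u)\ \text{ in }\{u>0\},\qquad u_t=H(\nabla u)\ \text{ on }\partial\{u>0\}.\tag{P}$$
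The boundary condition says that the outward normal velocity is $|\nabla u|-\alpha$. Put $F(s)=\int_0^sf$. We always assume

**(F1)** $f\in C^1([0,\infty))$, $f(0)=0$, and $f(s)\le0$ for large $s$.

For the trichotomy we also assume

**(F2)** there is $b\in(0,1)$ such that $2F<\alpha^2$ on $[0,b)$, $2F(b)=\alpha^2$, $f>0$ on $[b,1)$, and $f<0$ on $(1,\infty)$.

This covers monostable, bistable and combustion nonlinearities with $\alpha<\sqrt{2F(1)}$. No condition on $f'(0)$ or $f'(1)$ is needed.

### Previous results

Cai, Lou and Zhou [CLZ] treated intervals in dimension one. They showed that a bounded global solution with bounded range converges to a single compactly supported steady state. For monostable and bistable $f$ they proved the trichotomy and a sharp threshold (their Theorem 1.5). Cai and Wu [CW] obtained the trichotomy in higher dimensions for radial solutions with logistic $f$. I know of no result for non-radial solutions of (P) with $N\ge2$.

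For $\alpha=0$, see [DL, DLZ] in dimension one and [DMW] for non-radial solutions. In that case the domain only expands. Recent work on another boundary law that allows retreat is one-dimensional [CDNZ] or radial [CCTZ].

For $\alpha>0$ and $N\ge2$ the domain can pinch off, and zero-number arguments are unavailable. The symmetry theorems of Serrin [S] and Brock [B2] need boundary information that is not known a priori for limit states.

### Solutions

Write $z=(t,x)$, $Q_r(z_0)=(t_0-r^2,t_0]\times B_r(x_0)$ and $\mathcal L\varphi=\varphi_t-\Delta\varphi-f(\varphi)$. We use viscosity solutions in the style of Kim [K].

A **solution** is a pair $(u,K)$. Here $u\ge0$ is continuous on $[0,\infty)\times\mathbb R^N$, $K\supset\{u>0\}$, and each set $K\cap\{t\le T\}$ is compact. We require the following.

* **(V1)** $\mathcal Lu=0$ in $\{u>0,\ t>0\}$. Every point of $K$ with $t>0$ is a limit of points of $K$ at strictly earlier times.

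Whenever $t_0>0$, $\varphi\in C^2$, $u(z_0)=\varphi(z_0)=0$ and $\nabla\varphi(z_0)\ne0$:

* **(V2)** if $z_0\in K$ and $u\le\varphi$ on $K\cap Q_r(z_0)$ for some $r$, then $\varphi_t\le H(\nabla\varphi)$ at $z_0$;
* **(V3)** if $u\ge\varphi$ on $Q_r(z_0)$ for some $r$, then $\varphi_t\ge H(\nabla\varphi)$ at $z_0$.

The solution has datum $u_0$ if $u(0)=u_0$ and the slice $K(0)$ equals $\operatorname{supp}u_0$. Classical solutions are solutions, with $K=\overline{\{u>0\}}$.

To construct solutions, fix two functions.

* $\beta$ is continuous, positive on $(0,1)$, zero elsewhere and Lipschitz away from $0$. It equals $\sqrt s$ for small $s>0$, and $\int\beta=\alpha^2/2$.
* $0\le\gamma\in C_c^\infty(1,2)$, with $\int\gamma=1$.

Put $\beta_\varepsilon(s)=\varepsilon^{-1}\beta(s/\varepsilon)$ and $c_\varepsilon(s)=1+\varepsilon^{-1}\gamma(s/\varepsilon)$, and consider
$$c_\varepsilon(u)\,u_t=\Delta u+f(u)-\beta_\varepsilon(u)\quad\text{in }(0,\infty)\times\mathbb R^N.\tag{P$_\varepsilon$}$$
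This combines the absorption layer of flame models [CV] with the usual regularized latent heat. Placing the two layers at different levels is what produces the law $|\nabla u|-\alpha$.

Let $u_0\ge0$ be Lipschitz with compact support. Let $u_k$ solve $(\mathrm P_{\varepsilon_k})$, where $\varepsilon_k\to0$. Assume that the data $0\le u_k(0)\in C_c^\infty$ are uniformly Lipschitz, converge uniformly to $u_0$, and are supported within distance $o(1)$ of $\operatorname{supp}u_0$. Suppose $u_k\to u$ locally uniformly, and let $K$ be the set of cluster points of sequences $z_k$ with $u_k(z_k)>0$. We call $(u,K)$ a **limit solution**.

### New results

**Theorem A.**

1. Every Lipschitz, compactly supported $u_0\ge0$ has a limit solution. Every limit solution is a solution with datum $u_0$.
2. If $(u,K)$ and $(v,K')$ are solutions and $u<v$ on $K\cap\{t=s\}$, then $u<v$ on $K\cap\{t\ge s\}$.
3. Let $\varphi\in C^3([0,T]\times\mathbb R^N)$ equal $-1$ for large $|x|$, with $\nabla\varphi\neq0$ on $\{\varphi=0\}$. If $\varphi^+$ solves (P) classically, then every solution with the same datum equals $\varphi^+$ for $t\le T$.

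A **bump** is a function $V$ that is positive and radial in some ball, vanishes elsewhere, and satisfies
$$\Delta V+f(V)=0\ \text{ in the ball},\qquad V=0,\ \ |\nabla V|=\alpha\ \text{ on its boundary}.$$
An **$m$-cluster** is a sum of $m$ bumps whose open balls are disjoint.

A solution **vanishes** if $K(t)=\emptyset$ after a finite time. It **spreads** if $\sup_{|x|\le ct}|u(t,x)-1|\to0$ for some $c>0$. It is a **transition** solution if the sets $K(t)$ are all nonempty and lie in one fixed ball.

**Theorem B (resolution).** Assume only (F1). For every transition limit solution there is $m\ge1$ such that every sequence $t_n\to\infty$ has a subsequence along which $u(t_n)$ converges uniformly to an $m$-cluster $U$.

If $\mathbb R^N\setminus\operatorname{supp}U$ has no bounded component, then $K(t_n)\to\operatorname{supp}U$ in Hausdorff distance. This condition is automatic when $N\ge3$ or $m=1$.

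Let $\mathscr X$ be the set of functions $\phi=\phi_0^+\not\equiv0$, where $\phi_0\in C^2(\mathbb R^N)$, $\phi_0=-1$ for large $|x|$, and $\nabla\phi_0\ne0$ on $\{\phi_0=0\}$. This is the $N$-dimensional version of the class in [CLZ].

**Theorem C (trichotomy and sharp threshold).** Assume (F2).

1. Every limit solution spreads, vanishes, or is a transition solution.
2. For every $\phi\in\mathscr X$ there is $\sigma^*\in(0,\infty]$ such that *every* solution with datum $\sigma\phi$ vanishes if $\sigma<\sigma^*$ and spreads if $\sigma>\sigma^*$. If $\sigma^*<\infty$, there is a transition limit solution with datum $\sigma^*\phi$.
3. We have $\sigma^*<\infty$ if $\{\phi>0\}$ contains a closed ball of radius $R_1=R_1(N,f,\alpha)$. For all but countably many $\sigma$, the datum $\sigma\phi$ determines $u$ uniquely.
4. If $f$ is real analytic, there are only finitely many bumps up to translation. A transition limit solution then satisfies $\|u(t)-\sum_{i=1}^mV_i(\cdot-x_i(t))\|_\infty\to0$, with fixed bumps $V_i$ and bounded $x_i(t)$.

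**Theorem D (fragmentation).** Assume (F2) and $N\ge2$. For every $m_0$ there is a transition limit solution with datum in $\mathscr X$, with $\{u_0>0\}$ connected, and with $m\ge m_0$ in Theorem B.

So the single-bump conclusion of [CLZ, CW] is false without symmetry.

I do not prove that the centres of the bumps converge, nor that uniqueness holds for every $\sigma$. The description of transition solutions is proved for limit solutions.

**Conventions.** Fix $M\ge1$, larger than the data under consideration, with $f\le0$ on $[M,\infty)$. By the maximum principle all solutions take values in $[0,M]$. We may therefore assume that $f\in C^1(\mathbb R)$ and $|f'|\le L$. Standard parabolic estimates [L] are used freely.

For fixed $\varepsilon$, equation $(\mathrm P_\varepsilon)$ is uniformly parabolic, and $f-\beta_\varepsilon$ is Hölder continuous and one-sided Lipschitz. Hence $(\mathrm P_\varepsilon)$ has global classical solutions for our data and obeys the comparison principle.

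## 2. Barriers

Let $Q=(t_1,t_2]\times D$ with $D$ open. Let $\varphi$ be continuous on $\bar Q$ and $C^2$ near $\{\varphi\ge0\}$, with $\nabla\varphi\ne0$ on $\{\varphi=0\}$. We call $\varphi$ an **upper barrier** if
$$\mathcal L\varphi>0\ \text{ on }\{\varphi\ge0\},\qquad\varphi_t>H(\nabla\varphi)\ \text{ on }\{\varphi=0\}.$$
It is a **lower barrier** if both inequalities are reversed and $\{\varphi\ge0\}$ is compact.

**Lemma 1.** Let $(u,K)$ be a solution. If $\varphi$ is an upper barrier and $u<\varphi$ on $K\cap\partial_pQ$, then $u<\varphi$ on $K\cap\bar Q$. If $\varphi$ is a lower barrier and $u>\varphi$ on $\partial_pQ$, then $u>\varphi$ on $\bar Q$.

*Proof.* In the first case, take an earliest point $z_0\in K\cap\bar Q$ with $u\ge\varphi$. By (V1), $u\le\varphi$ on $K\cap Q_r(z_0)$ for small $r$, with equality at $z_0$. This contradicts the equation if $u(z_0)>0$, and (V2) otherwise. The second case is the same, using (V3). ∎

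**Lemma 2 (lifting).** Let $\varphi$ be $C^2$ on a compact cylinder and let $q>0$. Suppose that $\mathcal L\varphi>0$ on $\{\varphi\ge0\}$, and that
$$|\nabla\varphi|<q,\qquad\varphi_t>(1-\alpha/q)|\nabla\varphi|^2\qquad\text{on }\{\varphi=0\}.$$
For small $\varepsilon$ there is a classical supersolution $w\ge0$ of $(\mathrm P_\varepsilon)$ with $w=0$ on $\{\varphi\le0\}$ and $|w-\varphi^+|\le C\varepsilon$. If the three strict inequalities are reversed, the same holds with a subsolution.

*Proof.* Put
$$P(s)=q^{-1}\Big(2\int_0^s\beta\Big)^{1/2}+(1-\alpha/q)\int_0^s\gamma .$$
Then $P>0$ on $(0,\infty)$, $P=cs^{3/4}$ near $0$, and $P=1$ on $[2,\infty)$. Let $\Phi$ vanish on $(-\infty,0]$, be positive on $(0,\infty)$, and solve $\Phi'=P(\Phi)$. Since $\beta$ and $\gamma$ have disjoint supports, $\Phi\in C^2$ and
$$\Phi''=q^{-2}\beta(\Phi)+(1-\alpha/q)\gamma(\Phi)\Phi'.$$
For $w=\varepsilon\Phi(\varphi/\varepsilon)$, the quantity $c_\varepsilon(w)w_t-\Delta w-f(w)+\beta_\varepsilon(w)$ equals
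$$\Phi'(\varphi_t-\Delta\varphi)-f(w)+\frac{\gamma(\Phi)\Phi'}{\varepsilon}\Big(\varphi_t-\big(1-\tfrac\alpha q\big)|\nabla\varphi|^2\Big)+\frac{\beta(\Phi)}\varepsilon\Big(1-\frac{|\nabla\varphi|^2}{q^2}\Big).$$
The last two terms are supported in $\{0\le\varphi\le C\varepsilon\}$, where they have the required sign by compactness. The first two sum to $\Phi'\cdot(\mathcal L\varphi+O(\varepsilon))$, because $\Phi\le C\Phi'$ where $\Phi\le2$, and $\Phi'=1$ elsewhere. ∎

**Lemma 3.** Let $(u,K)$ be a solution, and let $u_\varepsilon$ solve $(\mathrm P_\varepsilon)$.

**(a)** There is $\tau_0>0$ with the following property. If $\rho\le1$ and $K(s)\cap\bar B_\rho(y)=\emptyset$, then $K(t)\cap B_{\rho/2}(y)=\emptyset$ for $s\le t\le s+\tau_0\rho^2$. The same holds for $\operatorname{supp}u_\varepsilon(t)$ if $\varepsilon\le\varepsilon_0(\rho)$.

**(b)** If $\rho\le\min\{1,1/(9\alpha)\}$ and $u(s)>0$ on $\bar B_\rho(y)$, then $u(t,y)>0$ for $s\le t\le s+\rho^2$.

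**(c)** For each $a>0$ there are $\vartheta\in(0,\frac14)$ and $\rho_0,\varepsilon_0>0$ with the following property. If $\rho\le\rho_0$, $\varepsilon\le\varepsilon_0$ and $u_\varepsilon(s)\ge a$ on $B_\rho(y)$, then $u_\varepsilon>2\varepsilon$ on
$$[s,s+\rho^2]\times B_{\rho/2}(y)\quad\text{and on}\quad[s+\rho^2/2,\,s+\rho^2]\times B_{(1+2\vartheta)\rho}(y).$$

**(d)** For $\rho>0$ and $T=3\rho/\alpha$ there is $\delta(\rho)>0$ with the following property. If $K(s)\cap\bar B_\rho(y)=\emptyset$ and $u\le\delta(\rho)$ on $[s,s+T]\times\bar B_{3\rho}(y)$, then $K(s+T)\cap\bar B_{2\rho}(y)=\emptyset$.

*Proof.* Take $s=0$ and $y=0$.

(a) Fix $\mu>2N+L+12M$ and put $\tau_0=1/(4\mu)$. On $(0,\tau_0\rho^2]\times B_\rho$ use
$$\varphi=3M\big(\rho^{-2}(|x|^2+\mu t)-\tfrac12\big).$$
It satisfies $\mathcal L\varphi>0$ and $\varphi_t>|\nabla\varphi|^2$, and it exceeds $M$ on $|x|=\rho$. Apply Lemma 1, or Lemma 2 with $q$ large.

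(b), (c) Let $\lambda=N+1$, $\mu\in[-\frac14,1]$ and $\xi=1+\mu t-|x|^2$. For $0\le t\le1$ put $\varphi=\kappa e^{-\Lambda t}(e^{\lambda\xi}-1)$. Then
$$\varphi_t-\Delta\varphi+L\varphi=\kappa e^{-\Lambda t}\big[\lambda e^{\lambda\xi}(\mu+2N-4\lambda|x|^2)-(\Lambda-L)(e^{\lambda\xi}-1)\big].$$
For large $\Lambda=\Lambda(N,L)$ this is negative on $\{\xi\ge0\}$. Indeed, the first term is negative when $|x|^2\ge\frac12$, and $\xi\ge\frac14$ otherwise. The same differential inequality holds for $\varphi^\rho=\varphi(t/\rho^2,x/\rho)$ when $\rho\le1$.

For (b), take $\mu=-\frac14$ and $\kappa$ small. On the zero set, $\varphi^\rho_t/|\nabla\varphi^\rho|\le-1/(8\rho)<-\alpha$, so Lemma 1 applies.

For (c), take $\kappa=ae^{-\lambda}$. Choose $\mu>0$ so small that $\varphi_t<\frac12|\nabla\varphi|^2$ on the zero set. Then choose $\rho_0$ so that $|\nabla\varphi^{\rho_0}|>2\alpha$ on its zero set. Lemma 2, with $q=2\alpha$ and $-Ls$ in place of $f(s)$, lifts $\varphi^{\rho_0}$ to a function $w$ satisfying
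$$c_\varepsilon(w)w_t-\Delta w\le-Lw-\beta_\varepsilon(w).$$
The right side is nonpositive, so $w(t/\theta^2,x/\theta)$ satisfies the same inequality for every $\theta\le1$. Compare it with $u_\varepsilon$, taking $\theta=\rho/\rho_0$, and choose $\vartheta$ with $(1+2\vartheta)^2<1+\mu/2$. Note that $\varepsilon_0$ does not depend on $\rho$.

(d) Use $\varphi=\kappa e^{Lt}(1-e^{-\lambda\xi})$, where
$$\xi=|x|-\rho/2-\alpha t/2,\qquad\lambda=\alpha+2N/\rho,\qquad\kappa\lambda e^{LT}<\alpha/2.$$
This is an upper barrier on $Q=(0,T]\times B_{3\rho}$. Since $\xi\ge\rho/2$ on $K\cap\partial_pQ$, Lemma 1 applies when $\delta(\rho)$ is small. ∎

By (a), for small $\varepsilon$ the supports of the approximate solutions are uniformly bounded on bounded time intervals.

The maximum principle gives $\max u(t)\le e^{L(t-s)}\max u(s)$ for $t\geq s$. Applying (d) with $\rho=2R$ and all $|y|\ge4R$, and then (a), we find $\delta_1(R)>0$ such that
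$$K(s)\subset B_R\ \text{ and }\ \max u(s)\le\delta_1(R)\quad\Longrightarrow\quad(u,K)\text{ vanishes}.\tag{1}$$

## 3. Proof of Theorem A

### Compactness

The next lemma follows the two-alternative scheme of Caffarelli and Evans [CE]. Lemma 3(c) takes the place of their energy estimate.

**Lemma 4.** Let $0\le u_k\le M$ solve $(\mathrm P_{\varepsilon_k})$, with $\varepsilon_k\to0$ and uniformly Lipschitz data. Then a subsequence converges locally uniformly to a uniformly continuous function on $[0,\infty)\times\mathbb R^N$.

*Proof.* Fix $a>0$, and write $u=u_k$, $\varepsilon=\varepsilon_k$ with $k$ large. It suffices to show that $u$ oscillates by at most $7a$ on all balls of some radius independent of $k$. Constants may depend on $a$.

*Step 1. There are $\eta,r_0>0$ such that, if $r\le r_0$, $t_0\ge r^2$, and $E=\{u<2a\}\cap Q_r(z_0)$ has measure at most $\eta r^{N+2}$, then $u(z_0)\ge a$.*

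Put $\Theta=((1+\vartheta)^2-1)^{-1}>1$ and let $\eta_1>0$. If $\eta$ is small, the weak-type estimate for the parabolic maximal function gives a point $(s_*,y)\notin E$ such that $\Theta|y-x_0|^2<t_0-s_*<r^2/16$ and
$$\big|E\cap\big((s_*-\rho^2,s_*+\rho^2)\times B_\rho(y)\big)\big|\le\eta_1\rho^{N+2}\quad\text{for all }\rho>0.$$
Let $\bar\rho^2=(t_0-s_*)/\Theta$. Call $\rho$ *good* if $u\ge a$ on $B_\rho(y)$ at time $s=s_*+\Theta\rho^2$. All small $\rho$ are good, by continuity.

Suppose $\rho$ is good and $(1+\vartheta)\rho\le\bar\rho$. The second cylinder in Lemma 3(c) lies in $Q_r(z_0)$, and $\mathcal Lu=0$ there. The local maximum principle gives
$$(2a-u)^+\le C(\eta_1+\rho^2)\le a\quad\text{on }\{s+\rho^2\}\times B_{(1+\vartheta)\rho}(y),$$
provided $\eta_1$ and $r_0$ are small. So $(1+\vartheta)\rho$ is good. By induction $\bar\rho$ is good, which gives $u(z_0)\ge a$.

*Step 2. Times $t_0\ge t_1>0$.* Suppose $u(z_0)<a$. The function $v=(u-2a)^+$ satisfies $v_t-\Delta v\le LM$. By Step 1 it vanishes on a fixed fraction of every small $Q_r(z_0)$. The weak Harnack inequality gives
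$$\sup_{Q_{\theta r}(z_0)}v\le(1-\nu)\sup_{Q_{2r}(z_0)}v+Cr^2$$
with fixed $\theta,\nu\in(0,1)$. Iterating, we get $v\le a$ on $Q_{r_1}(z_0)$ for a fixed $r_1$. For $t\ge t_0$, compare $v$ on $B_{r_1}(x_0)$ with
$$a+Mr_1^{-2}\big(|x-x_0|^2+2N(t-t_0)\big)+LM(t-t_0).$$
This shows that $u\le4a$ in a full neighbourhood of $z_0$ of fixed size.

Hence on each ball of a fixed small radius either $u\le4a$ or $u\ge a$. In the latter case $\mathcal Lu=0$ there, and interior estimates apply.

*Step 3. Small times.* We claim that $|u(t,x)-u(0,x)|\le3a$ for $t\le2t_1$, if $t_1$ is small. The upper bound holds because $\max\{u,2\varepsilon\}$ is a subsolution of $v_t-\Delta v=LM$. The lower bound is trivial if $u(0,x)\le2a$. Otherwise Lemma 3(c) gives $\mathcal Lu=0$ on a cylinder $(0,\rho^2]\times B_{\rho/2}(x)$ of fixed size, and the estimates up to the initial time apply. ∎

### Proof of A(1)

Lemma 4, applied to mollified data, gives a limit solution. For any limit solution, the equation in $\{u>0\}$ is clear. Lemma 3(a) for $u_k$ gives the compactness of $K\cap\{t\le T\}$, the identity $K(0)=\operatorname{supp}u_0$, and the second part of (V1).

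Suppose (V2) fails at $z_0$, and translate $z_0$ to the origin. Put
$$\psi=(1+\kappa)\varphi-\Lambda\varphi^2+\kappa(|x|^2-t).$$
Choose $\kappa$ small, then $\Lambda$ large, then $q$ slightly larger than $|\nabla\psi(0)|$. The three inequalities of Lemma 2 then hold for $\psi$ throughout a neighbourhood of $0$.

For small $r$ we have $\psi\ge u+\kappa(|x|^2-t)$ on $K\cap\bar Q_r$. By compactness, $\psi-\delta>u$ on $K\cap\partial_pQ$, where $Q=(-r^2,s]\times B_r$ and $s,\delta>0$ are small.

Lift $\psi-\delta$ to supersolutions $w_k$. By the definition of $K$, we have $u_k\le w_k$ on $\partial_pQ$ for large $k$, and hence in $Q$. Thus $u_k=0$ in a fixed neighbourhood of $0$. This contradicts $0\in K$.

If (V3) fails, use $\psi=(1-\kappa)\varphi+\Lambda\varphi^2-\kappa(|x|^2-t)$, with $q$ slightly smaller than $|\nabla\psi(0)|$. For small $r$, and then small $\delta$, we have $\psi+\delta<u$ on $\partial_pQ_r$. Lifting $\psi+\delta$ to subsolutions gives $u(0)\ge\delta$, a contradiction. ∎

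The last argument shows that **(V3) holds for every locally uniform limit of solutions of $(\mathrm P_{\varepsilon_k})$**.

### Proof of A(2)

Take $s=0$, and suppose that $u\ge v$ at a point of $K$ at time $T$. For small $\eta>0$, minimize
$$\Psi(z,z')=|x-x'|^4+(t-t')^2+\eta t$$
over the closed set $\{(z,z'):z\in K,\ u(z)\ge v(z')\}$. The minimum $\Psi_0\le\eta T$ is attained at some $(z_0,z_0')$ with $t_0\le T$. As $\eta\to0$ we have $|z_0-z_0'|\to0$. The initial separation therefore gives $t_0,t_0'>0$ for small $\eta$.

Put $\hat u=u(z_0+\cdot)$, $\hat v=v(z_0'+\cdot)$ and $\hat K=K-z_0$. By minimality, $\hat u<\hat v$ on $\hat K\cap\{t<0\}$ near $0$. Hence $\hat u\le\hat v$ on a small $Q_r$. The strong maximum principle excludes $\hat u(0)>0$, so $\hat u(0)=\hat v(0)=0$.

Define
$$\psi_1(z)=\Psi(z_0+z,z_0')-\Psi_0,\qquad\psi_2(z)=\Psi_0-\Psi(z_0,z_0'+z).$$
Minimality gives
$$\hat K\subset\{\psi_1\ge0\},\qquad\hat v>0\ \text{ on }\{\psi_2>0\}.$$
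At the origin, $\nabla\psi_1=\nabla\psi_2$ and $\partial_t\psi_1=\partial_t\psi_2+\eta$.

*Case $x_0=x_0'$.* With $d=2(t_0-t_0')$ we have
$$\psi_1=|x|^4+(d+\eta)t+t^2,\qquad\psi_2=-|x|^4+dt-t^2.$$
If $d+\eta>0$, then $\hat K(-\tau_0\rho^2)$ misses $\bar B_\rho$ for small $\rho$. By Lemma 3(a) this contradicts $0\in\hat K$. Otherwise $d<0$, and $\hat v(-\rho^2)>0$ on $\bar B_\rho$ for small $\rho$. By Lemma 3(b) this contradicts $\hat v(0)=0$.

*Case $x_0\ne x_0'$.* Divide both $\psi_i$ by the same constant so that $n=\nabla\psi_i(0)$ is a unit vector. With limits taken as $z\to0$, $t\le0$, put
$$p_1=\limsup_{\psi_1>0}\hat u/\psi_1,\qquad p_2=\liminf_{\psi_2>0}\hat v/\psi_2.$$
The function $\hat u$ is a subsolution of $u_t-\Delta u=LM$ and vanishes on $\{\psi_1\le0\}$ near $0$. The boundary Lipschitz estimate gives $p_1<\infty$. Hopf's lemma gives $p_2>0$.

Test (V2) with $q\psi_1$ for $q>p_1$, and (V3) with $q\psi_2$ for $0<q<p_2$. This gives
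$$p_2-\alpha\le\partial_t\psi_2(0)<\partial_t\psi_1(0)\le p_1-\alpha.$$
Hence $g:=p_1-p_2>0$. We rule this out by the usual argument for linear behaviour at regular boundary points (compare [CS]).

We use the quantitative Hopf lemma in the following form. Let $r$ be small. If $W\ge0$ is continuous and $W_t-\Delta W\ge-A$ in $Q_r\cap\{\psi_i>0\}$, then
$$W\ge(c\,r^{-1}\overline W-CAr)\,\psi_i\quad\text{in }Q_{r/2}\cap\{\psi_i>0\},\tag{2}$$
where $\overline W$ is the mean of $W(-r^2,\cdot)$ over $B_{r/4}(rn/2)$. The constants do not depend on $r$, because the rescaled domains converge smoothly to a half-space.

For small $\kappa>0$ put
$$W_1=(p_1+\kappa)\psi_1-\hat u,\qquad W_2=\hat v-(p_2-\kappa)\psi_2.$$
For $r\le r(\kappa)$ both satisfy the hypotheses of (2), with $A$ independent of $\kappa$. Since $\hat u\le\hat v$, we have $\overline W_1+\overline W_2\ge gr/4-O(r^2)$.

So for small $r$ and one index $i$, we have $W_i\ge(cg/20)\psi_i$ in $Q_{r/2}\cap\{\psi_i>0\}$. If $\kappa<cg/20$, this contradicts the definition of $p_i$. ∎

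### Proof of A(3)

Near $\{\varphi=0\}$, both $\mathcal L\varphi$ and $\varphi_t-H(\nabla\varphi)$ are $O(|\varphi|)$. Hence $\varphi\pm\delta e^{\Lambda t}$ are upper and lower barriers for $\Lambda$ large and $\delta$ small. Apply Lemma 1 and let $\delta\to0$. ∎

## 4. Proof of Theorem B

The idea is to bound asymmetry by the dissipation of energy *before* letting $\varepsilon\to0$. No regularity of the free boundary is then needed.

### An asymmetry inequality

We use Brock's continuous Steiner symmetrization $w\mapsto w^\tau$, $\tau\ge0$. See [B1], and the summary in [B2, §2]. It acts on the superlevel sets of $w\geq 0$, separately on each line parallel to $e_1$. On a line it has the following properties.

* It is monotone and preserves measure.
* It translates an interval with midpoint $y$ to the one with midpoint $e^{-\tau}y$.
* It commutes with truncations of functions and does not increase $L^2$ distances.
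* For compactly supported Lipschitz functions, it does not increase $\int|\partial_1w|^2dx_1$.

It also preserves Lipschitz bounds and the property of being supported in $B_R$.

Write $x=(x_1,x')$. We need three consequences.

**(S1)** If disjoint sets have disjoint images, then the image of their union is the union of their images. This follows from monotonicity and preservation of measure.

**(S2)** The Dirichlet integral over $\mathbb R\times O$ does not increase, for any open $O\subset\mathbb R^{N-1}$. For the $x'$-derivatives, apply the $L^2$ contraction to difference quotients.

**(S3)** If $\operatorname{supp}w\subset B_R$, then $|w^\tau(x)-w(x)|\le\max_{|h|\le R\tau}|w(x+he_1)-w(x)|$. To see this, apply monotonicity to the interval $[x_1-R\tau,x_1+R\tau]$, and (S1) to its complement in $(-R,R)$.

For $p=(p',p_N)$ with $p_N>0$, put $G(p)=(1+|p'|^2)/p_N$. This function is strictly convex.

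**Lemma 5.** Let $0\le w\in C_c^2(B_R)$. Let $Z=O\times(\lambda_1,\lambda_2)$, where $O\subset\mathbb R^{N-1}$ is a ball and $\lambda_1>0$. Suppose $X^\pm\in C^1(\bar Z)$ are such that $(X^-(x',\lambda),X^+(x',\lambda))$ is a component of $\{w(\cdot,x')>\lambda\}$, with $\partial_1w\ne0$ at both ends. Then, for every continuous $g$,
$$\mathcal A:=\int_Z\big(DG(DX^-)-DG(-DX^+)\big)\cdot(DX^-+DX^+)\ \le\ 4R\int|\Delta w+g(w)|\,|\nabla w|.$$

*Proof.* Let $I(\tau)=\int|\nabla w|^2-\int|\nabla w^\tau|^2$.

By (S3), $w^\tau-w=O(\tau)$. Equimeasurability, applied to a primitive of $g$, then gives $\int g(w)(w^\tau-w)=o(\tau)$. By convexity and (S3),
$$I(\tau)\le2\int\Delta w\,(w^\tau-w)\le2R\tau\int|\Delta w+g(w)||\nabla w|+o(\tau).$$

For a lower bound, split $w$ into its three truncations at the levels $\lambda_1,\lambda_2$. Over $O$, write the middle truncation as $v_1+v_2$, where $v_1$ is the part lying between $X^-(x',\lambda_1)$ and $X^+(x',\lambda_1)$. Since $\partial_1w\ne0$ at these points, the supports of $v_1$ and $v_2$ are a positive distance apart. By (S1) and (S3), they are symmetrized independently for small $\tau$.

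Apply (S2) to every piece except $v_1$. It follows that $I(\tau)$ is at least the decrease of the Dirichlet integral of $v_1$.

Write $X^\pm=Y\pm\varrho$. The level intervals of $v_1^\tau$ have endpoints $e^{-\tau}Y\pm\varrho$. Using the level as a variable on each flank, we get
$$\int_{\mathbb R\times O}|\nabla v_1^\tau|^2=\int_ZG(-D\varrho+e^{-\tau}DY)+G(-D\varrho-e^{-\tau}DY).$$
The derivative at $\tau=0$ is $-\mathcal A/2$. Thus $I(\tau)\ge\mathcal A\tau/2+o(\tau)$. ∎

Now let $(u,K)$ be a transition limit solution, with $K(t)\subset B_{R-1}$ for all $t$. Let $t_n\to\infty$.

### Step 1: the limit is stationary

Put $\mathcal B_\varepsilon(s)=\int_0^s\beta_\varepsilon\in[0,\alpha^2/2]$. The energy
$$E_k(t)=\int\tfrac12|\nabla u_k|^2+\mathcal B_{\varepsilon_k}(u_k)-F(u_k)$$
satisfies $E_k'=-\int c_{\varepsilon_k}(u_k)(\partial_tu_k)^2$ and $E_k(0)\le C$.

For each $T$ and all large $k$, we have $\operatorname{supp}u_k(t)\subset B_R$ for $t\le T$. So $E_k\ge-C$ on $[0,T]$, with $C$ independent of $T$. Along a subsequence, $E_k(j)$ converges for every integer $j$. The limits form a bounded nonincreasing sequence, which therefore converges.

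Choose $k(n)\to\infty$ fast enough. Put $v_n=u_{k(n)}(t_n+\cdot,\cdot)$ and $c_n=c_{\varepsilon_{k(n)}}(v_n)$. Then, on $|t|\le t_n/2$,
$$\operatorname{supp}v_n(t)\subset B_R,\qquad|v_n-u(t_n+\cdot,\cdot)|\le1/n,\qquad\iint c_n(\partial_tv_n)^2\to0 .$$
Since $u$ is uniformly continuous, a subsequence of $v_n$ converges locally uniformly on $\mathbb R\times\mathbb R^N$. As $c_n\ge1$, the limit $U$ does not depend on $t$. By (1), $U\not\equiv0$.

In $\{U>0\}$ we have $\Delta U+f(U)=0$, and $\nabla v_n\to\nabla U$ locally uniformly there. Also, $U$ satisfies (V3).

Multiplying the equation by $\min\{v_n,\delta\}$ gives
$$\int_0^1\!\!\int_{\{v_n<\delta\}}|\nabla v_n|^2\le C\delta\qquad\text{for all }\delta>0.\tag{3}$$
Here we used $\beta_\varepsilon\ge0$ and $\int_0^Mc_\varepsilon\le M+1$. It follows that $\nabla v_n\to\nabla U$ in $L^2((0,1)\times\mathbb R^N)$.

Taking $\delta=2\varepsilon_{k(n)}$ and $\delta=2M$ in (3) gives $\int_0^1\!\int c_n|\nabla v_n|^2\le C$. By the Cauchy–Schwarz inequality,
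$$\int_0^1\!\!\int c_n|\partial_tv_n||\nabla v_n|\to0.\tag{4}$$

### Step 2: each component is radial

Let $D$ be a component of $\{U>0\}$. Testing the equation with $(U-\delta)^+1_D$ and letting $\delta\to0$ shows that the first Dirichlet eigenvalue of $D$ is at most $L$. By the Faber–Krahn inequality, $|D|\ge c>0$. So there are finitely many components.

Fix any direction and call it $e_1$. Apply Sard's theorem on a line in this direction that meets $D$. We obtain a component of a positive superlevel set on that line, contained in $D$, with $\partial_1U\ne0$ at both ends. The implicit function theorem gives $Z$ and $X^\pm$ for $U$, as in Lemma 5.

By (4), choose $s_n\in(0,1)$ at which the inner integral in (4) tends to zero. For large $n$, the function $v_n(s_n)$ has corresponding endpoint functions $X_n^\pm$, and $X_n^\pm\to X^\pm$ in $C^1(\bar Z)$. Apply Lemma 5 to $v_n(s_n)$ with $g=f-\beta_{\varepsilon_{k(n)}}$. The right side tends to zero, so $\mathcal A\le0$ for $U$.

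By the strict convexity of $G$, the sum $X^-+X^+$ is constant. Hence $U=U\circ\pi$ on an open subset of $D\cap\pi D$, where $\pi$ is the reflection in some hyperplane orthogonal to $e_1$.

The difference $U-U\circ\pi$ solves $\Delta W+cW=0$ with $c$ bounded. By unique continuation it vanishes on a whole component $D^*$ of $D\cap\pi D$. If $x\in D\cap\overline{D^*}$, then $U(\pi x)=U(x)>0$, so $x\in D^*$. Therefore $D^*=D=\pi D$.

The direction was arbitrary, and each of these hyperplanes contains the barycentre of $D$. So $D$ and $U|_D$ are radial. For $N\ge2$ a punctured ball is impossible, by removability of the puncture and the strong maximum principle. Thus each component $D_j$ is a ball $A_j$ or, if $N\ge2$, an annulus $A_j\setminus\overline{A_j'}$.

By the radial ODE, $U$ is $C^2$ up to $\partial D_j$. Let $p_j$ and $p_j'$ be the values of $|\nabla U|$ on the outer and inner spheres.

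### Step 3: the boundary condition

The following domain-variation argument is in the spirit of Weiss [W]. We have
$$\operatorname{div}\Big[\big(\tfrac12|\nabla v_n|^2+\mathcal B_{\varepsilon_{k(n)}}(v_n)-F(v_n)\big)\mathrm{Id}-\nabla v_n\otimes\nabla v_n\Big]=-c_n\,\partial_tv_n\nabla v_n.$$
Along a subsequence, $\int_0^1\mathcal B_{\varepsilon_{k(n)}}(v_n)\,dt$ converges weakly-$*$ to $\frac{\alpha^2}2\chi$. The function $\chi$ has compact support and equals $1$ on $\{U>0\}$.

Integrate the identity over $(0,1)$. By (4) and the strong convergence of the gradients,
$$\tfrac{\alpha^2}2\nabla\chi+\operatorname{div}\Big[\big(\tfrac12|\nabla U|^2-F(U)\big)\mathrm{Id}-\nabla U\otimes\nabla U\Big]=0.$$
The tensor in brackets is divergence free in each $D_j$. On $\partial D_j$ it maps the normal $\nu$ to $-\frac12|\nabla U|^2\nu$. Hence
$$\alpha^2\chi=\sum_j\big(p_j^2\,1_{A_j}-p_j'^2\,1_{A_j'}\big)\quad\text{a.e.},\tag{5}$$
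where $A_j'=\emptyset$ when $D_j$ is a ball.

Suppose there is an annulus, and let $D_j$ be one of largest outer radius. It meets no $A_i$ with $i\ne j$. Evaluating (5) on $D_j$ gives $p_j=\alpha$. The quantity $\frac12U_r^2+F(U)$ has derivative $-(N-1)U_r^2/r$, so $p_j'>\alpha$.

Now take $\alpha<q<p_j'$, and test (V3) with $q$ times the signed distance to $\partial A_j'$. This gives $0\ge q^2-\alpha q$, a contradiction.

So all the components are balls, and (5) gives $p_j=\alpha$ for each of them. Thus $U$ is a cluster.

### Step 4: the number of bumps and the domain

The radii of bumps bounded by $M$ are bounded below. By continuous dependence for the radial ODE, the $m$-clusters bounded by $M$ and supported in $\bar B_R$ form a compact set. These sets are disjoint for different $m$, and finitely many are nonempty. The $\omega$-limit set of $u$ is connected, so it lies in one of them.

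Finally, let $x$ lie in an unbounded component of $\mathbb R^N\setminus\operatorname{supp}U$. For small $\rho$ choose points $y_0,\dots,y_J=x$ with $|y_0|>R+\rho$ and $|y_{i+1}-y_i|\le\rho$, such that $U=0$ on each $\bar B_{3\rho}(y_i)$. Apply Lemma 3(d) successively at these points, starting at time $t_n-3J\rho/\alpha$. For large $n$ we obtain $K(t_n)\cap\bar B_\rho(x)=\emptyset$.

Together with $u(t_n)\to U$, this proves the Hausdorff convergence. ∎

## 5. Proof of Theorem C

Assume (F2). Fix $b'\in(0,b)$ such that $f>0$ on $[b',1)$.

**Lemma 6.** There is $R_1=R_1(N,f,\alpha)$ such that a solution spreads if, at some time, $u\ge b'$ on a closed ball of radius $R_1$.

*Proof.* We first show that, for all $\theta<1$ and $\rho>0$, there are $T$ and $R$ such that
$$u(s)\ge b'\text{ on }\bar B_R(y)\quad\Longrightarrow\quad u(s+T)>\theta\text{ on }\bar B_\rho(y).\tag{6}$$
Choose $T$ with $Y(T)>\theta$, where $Y'=f(Y)$ and $Y(0)=b'$. By Lemma 3(b), $u>0$ on $[s,s+T]\times B_{R-C(T)}(y)$. There $u$ dominates the solution of the Dirichlet problem with initial value $b'$. That solution tends to $Y$ locally uniformly as $R\to\infty$. This proves (6).

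Next we build an expanding barrier, as in [AW]. Fix $\theta\in(b,1)$ and put
$$\tilde f(s)=\min\{f(s)-\eta,\ \eta^{-1}\sqrt{\theta-s}\}.$$
By (F2), for small $\eta$ we have $\int_s^\theta\tilde f>0$ on $[0,\theta)$ and $2\int_0^\theta\tilde f>\alpha^2$.

The solution of $\omega'=(2\int_\omega^\theta\tilde f)^{1/2}$ with $\omega(0)=0$ reaches $\theta$ at a finite point. Extend it by $\theta$ to the right and by a negative function to the left, so that $\omega\in C^2(\mathbb R)$. Then $\omega'(0)>\alpha$, and $\omega''+f(\omega)\ge\eta$ on $[0,\infty)$.

Hence $\omega(\rho+2ct-|x|)$ is a lower barrier for small $c$ and large $\rho$. Let $R_1$ be the radius $R$ given by (6) for this $\theta$ and $\rho$. Lemma 1 gives $u\ge\theta$ on $|x|\le2ct-C$ for large $t$.

Applying (6) again gives $\liminf_{t\to\infty}\min_{|x|\le ct}u\ge1$. Comparison with the ODE gives $\limsup_{t\to\infty}\max u(t)\le1$. ∎

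**Lemma 7.** There is $\ell=\ell(f,\alpha)$ with the following property. Let $(u,K)$ be a solution on $[s,T]$, with $u$ a limit of solutions $u_k$ of $(\mathrm P_{\varepsilon_k})$. Suppose that $K(s)$ and all $\operatorname{supp}u_k(s)$ lie in $B_{R_0}$, and that $\min_{\bar B_{R_1}}u(t)\le b'$ on $[s,T]$. Then $K(t)\subset B_{R_2}$ on $[s,T]$, where $R_2=R_1+2R_0+\ell$.

*Proof.* We use the classical Aleksandrov reflection. If $|x|\ge|y|+2R_0$, the hyperplane bisecting $x$ and $y$ separates $x$ from $B_{R_0}$. Comparing $u_k$ with its reflection gives $u_k(t,x)\le u_k(t,y)$. Hence $u\le b'$ for $|x|\ge R_1+2R_0$.

Let $\omega''+f(\omega)=-\eta$, with $\omega(0)=0$ and $\omega'(0)=\alpha-\eta$. When $\eta=0$ we have $\omega'^2=\alpha^2-2F(\omega)>0$ below the level $b$. So for small $\eta>0$ there is $\ell$ with $\omega'>0$ on $[0,\ell]$ and $\omega(\ell)>b'$. Extend $\omega$ to the left as a negative $C^2$ function.

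For every unit vector $e$, the function $\omega(R_2-x\cdot e)$ is an upper barrier in $\{x\cdot e>R_1+2R_0\}$. Lemma 1 gives $x\cdot e<R_2$ on $K$. ∎

**Proof of C(1).** If a limit solution does not spread, Lemmas 6 and 7 confine $K(t)$ to a fixed ball. If some $K(t)$ is empty, the solution vanishes by Lemma 3(a). Otherwise it is a transition solution. ∎

**Lemma 8.** Let $\phi\in\mathscr X$ and $0<\sigma_1<\sigma_2$. If $(u_i,K_i)$ are solutions with data $\sigma_i\phi$, then $u_1<u_2$ on $K_1\cap\{t>0\}$.

*Proof.* Put $\kappa=(\sigma_2-\sigma_1)/3$. Choose $\zeta_1\in C_c^\infty$, and let $\zeta_2$ be $\zeta_1$ plus a small positive constant, so that
$$(\sigma_1+\kappa)|\nabla\phi_0|^2<\zeta_i+\alpha|\nabla\phi_0|<(\sigma_2-\kappa)|\nabla\phi_0|^2\quad\text{on }\{\phi_0=0\}.\tag{7}$$
Let $h(s)=\int_0^s(1+e^{\lambda r})^{-1}dr$. Then $0<h'<1$ and $h''<0$, and $h''\le-\lambda/6$ on $[0,1/\lambda]$.

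Put $\xi_1=\phi_0+t\zeta_1+\delta$ and $\xi_2=\phi_0+t\zeta_2-\delta$, and
$$\varphi_1=e^{\Lambda t}\big(\sigma_1\xi_1+\kappa h(\xi_1)\big),\qquad\varphi_2=e^{-\Lambda t}\big(\sigma_2\xi_2-\kappa h(\xi_2)\big).$$
Each $\varphi_i$ has the sign of $\xi_i$. Where $\xi_i\ge0$, the quantities $e^{-\Lambda t}\mathcal L\varphi_1$ and $-e^{\Lambda t}\mathcal L\varphi_2$ are respectively at least
$$(\Lambda-L)\sigma_1\xi_i+\kappa|h''(\xi_i)||\nabla\xi_i|^2-C,$$
with $C$ independent of $\lambda$ and $\Lambda\geq L$. Choosing first $\lambda$ and then $\Lambda$ large makes this positive for all small $t$ and $\delta$.

By (7), there is $t_1>0$ such that, for all small $\delta$, $\varphi_1$ is an upper barrier and $\varphi_2$ is a lower barrier on $[0,t_1]$. Apply Lemma 1 and let $\delta\to0$. For small $t>0$ we get, on $K_1(t)$, that $0\le\xi_1<\xi_2$ and
$$u_1\le e^{\Lambda t}(\sigma_1+\kappa)\xi_1<e^{-\Lambda t}(\sigma_2-\kappa)\xi_2\le u_2.$$
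Theorem A(2) extends the inequality to all later times. ∎

**Proof of C(2).** Let $\sigma^*$ be the supremum of those $\sigma$ for which some solution with datum $\sigma\phi$ vanishes. By (1), $\sigma^*>0$. By Lemma 8, every solution with $\sigma<\sigma^*$ vanishes.

*Spreading above $\sigma^*$.* We adapt the translation argument of [DL, CLZ]. Given $\sigma>\sigma^*$, choose $\sigma^*<\sigma_1<\sigma_2<\sigma$ and limit solutions $u_1,u_2$ with data $\sigma_1\phi,\sigma_2\phi$. By Lemmas 6 and 8, it suffices to show that $u_2$ spreads. If it does not, both are transition solutions.

By Lemma 8 and compactness, $u_1(1,x)<u_2(1,x+y)$ on $K_1(1)$ for all $|y|\le r$, for some $r>0$. Theorem A(2) preserves these inequalities. Theorem B then gives a bump $V$ and a cluster $U$ such that $V(\cdot-y)\le U$ for all $|y|\le r$.

Let $s^*\ge r$ be maximal such that $V(\cdot-se_1)\le U$ for all $s\in[0,s^*]$. By connectedness, all these translates lie below a single bump $W$ of $U$. By maximality, $V(\cdot-s^*e_1)$ touches $W$ at a point of its closed ball.

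Both functions have boundary slope $\alpha$. So the strong maximum principle or Hopf's lemma gives $V(\cdot-s^*e_1)=W$. Then $V\le V(\cdot-s^*e_1)$, which is impossible.

*Transition at $\sigma^*$.* Fix $\bar\sigma>\sigma^*$. Let $\phi_k$ be mollifications of $\phi$ by radial kernels, and let $u_k^\sigma$ solve $(\mathrm P_{\varepsilon_k})$ with datum $\sigma\phi_k$. We may assume that $u_k^{\bar\sigma}$ converges; its limit spreads. Put
$$J_n(v)=\max_{t\le n}\ \min_{\bar B_{R_1}}v(t).$$
The map $\sigma\mapsto J_n(u_k^\sigma)$ is continuous and vanishes at $0$. For large $n$, and then large $k$, it exceeds $b'$ at $\bar\sigma$. So it equals $b'$ at some $\sigma_{k,n}\in(0,\bar\sigma)$.

Letting $k\to\infty$ along a subsequence gives a limit solution $(u^n,K^n)$ with $J_n(u^n)=b'$. It spreads, by Lemma 6. By Lemma 7, $K^n(t)\subset B_{R_2}$ for $t\le n$, with $R_2$ independent of $n$. By (1), $\max u^n(t)\ge\delta_1(R_2)$ for $t\le n$.

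For each $n$ choose $k\ge n$ so that $u_k^{\sigma_{k,n}}$ is within $1/n$ of $u^n$ for $t\le n$. A subsequence of these functions converges to a limit solution $u$ with some datum $\sigma\phi$. It satisfies
$$\min_{\bar B_{R_1}}u(t)\le b'\quad\text{and}\quad\max u(t)\ge\delta_1(R_2)\qquad\text{for all }t.$$
It neither spreads nor vanishes. So it is a transition solution, and $\sigma=\sigma^*$. ∎

**Proof of C(3).** The first claim follows from Lemma 6.

For the second, fix a rational point $z$. Let $I_\sigma$ be the convex hull of the values $u(z)$ over all solutions with datum $\sigma\phi$. By Lemma 8 these intervals have disjoint interiors, so only countably many are nondegenerate. Take the union of the exceptional sets over all rational $z$. ∎

**Proof of C(4).** A bump satisfies $V<1$ and $V_r^2+2F(V)\ge\alpha^2$ in its ball. At a critical point, therefore, $V\in[b,1)$ and $V_{rr}<0$. So $V$ is radially decreasing.

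A bump is a stationary solution, so Lemma 6 gives $V<b'$ for $r\ge R_1$. In that part of its ball $|V_r|$ has a uniform positive lower bound. Hence the radii of bumps are bounded, and the set $\mathcal H$ of their heights is compact.

Let $\mathcal O\subset(0,1)$ be the open set of central values for which the radial ODE solution has a first zero. This zero is simple, and the slope there is analytic on $\mathcal O$. If $\mathcal H\subset\mathcal O$ were infinite, it would contain a whole component of $\mathcal O$. By compactness it would also contain the endpoints of that component, which is absurd.

So $\mathcal H$ is finite. As in Step 4 of Section 4, connectedness of the $\omega$-limit set fixes the list of profiles. ∎

## 6. Proof of Theorem D

Let $m_0\ge2$. Let $a_1,\dots,a_{m_0}$ be equally spaced on a circle $\Gamma$ of large radius $\mathcal R$ in the $(x_1,x_2)$-plane. Choose $\phi\in\mathscr X$ with the following properties.

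* $0\le\phi\le1$, the set $\{\phi>0\}$ is connected, and $\phi$ is invariant under the rotation by $2\pi/m_0$.
* $\phi=1$ on each $\bar B_{R_1}(a_j)$.
* Outside $\bigcup_jB_{R_1+1}(a_j)$, we have $\phi\le\eta$, and $\operatorname{supp}\phi$ lies within distance $\frac14$ of $\Gamma$.

By Lemma 6, $\sigma^*\le1$. The construction in C(2) gives a transition limit solution $(u,K)$ with datum $\sigma^*\phi$ that is invariant under the same rotation.

*The connecting tubes disappear.* Let $T=3/\alpha$. The maximum principle gives $u\le e^{Lt}e^{t\Delta}\phi$. Choose $\eta$ small and $R_0>R_1+6$ large, both independent of $\mathcal R$. Then $u\le\delta(1)$ for $t\le T$ at all points at distance at least $R_0-5$ from every $a_j$.

Let $x\notin\bigcup_jB_{R_0}(a_j)$. There is $y$ with $|y-x|\le2$ and $\operatorname{dist}(y,\Gamma)\ge2$. Lemma 3(d) with $\rho=1$ gives $x\notin K(T)$. So $K(T)$ lies in $\bigcup_jB_{R_0}(a_j)$, and so does $\operatorname{supp}u_k(T)$ for large $k$.

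*The pieces never meet again.* Take $\mathcal R$ so large that the balls $\bar B_{R_2+2}(a_j)$ are disjoint. Suppose that $K(t)\subset\bigcup_jB_{R_2+2}(a_j)$ on $[T,T']$.

For large $k$, the restriction of $u_k$ to each of these balls, extended by zero, solves $(\mathrm P_{\varepsilon_k})$ on $[T,T']$. Since $u$ does not spread, Lemma 6 gives $\min_{\bar B_{R_1}(a_j)}u(t)<b'$. Lemma 7, applied to each piece, then gives $K(t)\subset\bigcup_jB_{R_2}(a_j)$ on $[T,T']$.

By Lemma 3(a), the assumed inclusion extends to $[T,T'+\tau_0]$. By induction it holds for all $t\ge T$.

Every limit cluster is therefore nonzero, invariant under the rotation, and supported in these $m_0$ disjoint balls. It has at least one bump in each of them. ∎
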